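\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dd}{\mathrm d}
\title[Cubic Hypersurfaces and the Abhyankar--Sathaye Conjecture]
{Cubic Hypersurfaces and the\\ Abhyankar--Sathaye Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine the least degree of a counterexample to the Abhyankar--Sathaye
embedding conjecture: it is three. For every $n\ge68$ we exhibit a cubic
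polynomial in $n$ variables that defines a trivial affine-space bundle over
the punctured line and nevertheless has a critical point. The weak form of
the conjecture, which assumes a trivial generic fiber, therefore fails in
degree three as well. In the opposite direction, we prove the conjecture for
cubic polynomials in four variables. More precisely, a smooth acyclic cubic
threefold in affine four-space is either defined by a coordinate or is of
Koras--Russell type. The construction uses extended Rees algebras and a
presentation of a known counterexample by four quadrics. The classification
uses a singular point at infinity and the integral cohomology of an affine
modification.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
The zero scheme of a coordinate of $A=\C[x_1,\ldots,x_n]$ is an affine space.
The Abhyankar--Sathaye conjecture asserts the converse: if $A/(f)$ is a
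polynomial ring in $n-1$ variables, then $f$ is a coordinate. For $n=2$ this
is the theorem of Abhyankar and Moh~\cite{AM} and Suzuki~\cite{Suzuki}. The
\emph{weak} form of the conjecture draws the same conclusion from the
hypothesis that the generic fiber $\C(f)\otimes_{\C[f]}A$ is a polynomial
ring over $\C(f)$. It holds for $n=3$ by a theorem of Kaliman~\cite{K02}, and
it is closely related to Maubach's commuting derivations
conjecture~\cite{Maubach}.

The Abhyankar--Sathaye conjecture was disproved in September 2026. A preprint
of OpenAI~\cite{OA1} gives a counterexample in four variables that remains
one after variables are adjoined. A second preprint~\cite{OA2} gives a
counterexample of degree five in four variables, which becomes a coordinate
in five variables. To our knowledge, five is the smallest degree of a
counterexample in the literature. These examples raise the question of the
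degree at which the conjecture first fails.

Positive results under a degree bound concern small dimensions. The quadratic
case is elementary for every $n$. Cubic surfaces in $\A^3$ were treated by
Ohta~\cite{Ohta} and by Blanc and van Santen~\cite{BVS}, and quartic surfaces
are the subject of recent work of Kurz~\cite{Kurz}. A different line of work
prescribes the shape of the equation. It begins with Sathaye's theorem on
linear planes~\cite{Sathaye}. Kaliman, V\'en\'ereau, and
Zaidenberg~\cite{KVZ} study threefolds $a(x,z)y+b(x,z,t)=0$, and
Gupta~\cite{Gupta} treats $a=x^m$ in arbitrary characteristic.

Topology alone does not decide the cubic case in four variables. The Russell
cubic
\begin{equation}\label{eq:russell}
x^2y+z^2+t^3+x=0
\end{equation}
is smooth and contractible, but Makar-Limanov~\cite{ML} proved that it is not
isomorphic to $\A^3$. It also has inequivalent embeddings in
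$\A^4$~\cite{DMP}. One of our results shows that equations of this kind are
the only acyclic cubics in four variables that fail to be coordinates.

Our main conclusions are the following.

\begin{theorem}\label{thm:combined}
Let $A=\C[x_1,\ldots,x_n]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\ge68$, there is a cubic $P\in A$ that is not a coordinate and for
which $A[P^{-1}]$ is a polynomial ring in $n-1$ variables over
$\C[P,P^{-1}]$. In particular, $A/(P-c)$ is a polynomial ring for every
$c\in\C^*$.
\item Let $f\in A$ be such that $A/(f)$ is a polynomial ring in $n-1$
variables. If $\deg f\le2$, or if $\deg f=3$ and $n=4$, then $f$ is a
coordinate.
\end{enumerate}
Consequently, three is the least degree of a counterexample, both to the
Abhyankar--Sathaye conjecture and to its weak form.
\end{theorem}

The degree in part (i) is optimal, but we make no such claim for the number
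$68$. The polynomial $P$ itself involves only twelve variables. The other
fifty-six are used to trivialize its fibers.

The proof of (i) starts from the example of~\cite{OA1}, whose required
properties we verify directly. Adding a term $\lambda\mu$ in two new
variables preserves the existence of a critical point. Such terms can also be
used to lower the degree, in the spirit of the Bass--Connell--Wright
reduction~\cite{BCW}. They change the fibers, however, into suspensions in
the sense of Kaliman and Zaidenberg~\cite{KZ}. We recover affine spaces by
viewing each suspension as the spectrum of an extended Rees algebra, a device
due to Asanuma~\cite{Asanuma}. Four suspensions bring the degree down to
three.

For (ii), acyclicity forces a singular point at infinity. The equation then
takes the form $ay+b$ with $\deg a\le2$. We compare the cohomology of the
quadric $a=0$ with that of the curve $a=b=0$, following the method
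of~\cite{KZ} for affine modifications, and go through the seven affine types
of quadrics. The cases in which $a$ involves at most two variables overlap
with~\cite{KVZ}; we give direct proofs of all of them.

Section~\ref{sec:preliminaries} lists the conventions and the results quoted
from the literature. Section~\ref{sec:counterexample} constructs $P$, and
Section~\ref{sec:threefolds} treats cubic threefolds. The dimensions that our
arguments do not reach are discussed in Section~\ref{sec:conclusion}.

\section{Notation and preliminaries}\label{sec:preliminaries}

\subsection{Coordinates}
We write $\Lambda^{[n]}$ for a polynomial ring in $n$ variables over a ring
$\Lambda$. A \emph{coordinate system} is a list of $n$ generators of this
$\Lambda$-algebra, and a \emph{coordinate} is a member of such a list. Degree
means total degree. By the chain rule, a coordinate of $\C^{[n]}$ has no
critical point. We quote three theorems.
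\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{fact:AMS} If $g\in\C[z,t]$ and $\C[z,t]/(g)\cong\C^{[1]}$, then
$g$ is a coordinate~\cite{AM,Suzuki}.
\item\label{fact:Jung} Every automorphism of $\C[z,t]$ is a product of affine
and elementary automorphisms~\cite{Jung}. Hence an automorphism with Jacobian
one is a product of maps of the forms $(z+p(t),t)$ and $(z,t+p(z))$.
\item\label{fact:Kaliman} A polynomial on $\A^3$ whose general fibers are
isomorphic to $\A^2$ is a coordinate~\cite{K02}.
\end{enumerate}

\subsection{Topological facts}
Varieties carry the classical topology, and coefficients are integral unless
stated otherwise. A variety is \emph{acyclic} if it has the homology of a
point. If $X$ is smooth of dimension $d$ and $E\subset X$ is a closed
subvariety, duality gives
\begin{equation}\label{eq:duality}
H_i(X,X\setminus E)\cong H_c^{2d-i}(E).
\end{equation}
In particular, $H_c^i(X)=0$ for $i<2d$ when $X$ is smooth and acyclic. An
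affine variety of dimension $d$ has no cohomology above degree $d$.

Let $C$ be an affine curve, possibly reducible or empty. Then $H_c^0(C)=0$,
the group $H_c^1(C)$ is free, and the rank of $H_c^2(C)$ is the number of
irreducible components. An irreducible affine curve therefore has Euler
characteristic $\chi(C)\le1$, with equality exactly when $H_c^1(C)=0$. A
smooth irreducible affine curve is isomorphic to $\A^1$ if $\chi=1$, and to
$\C^*$ if $\chi=0$.

\subsection{Quadratic polynomials}
Completing squares puts a nonconstant polynomial of degree at most two, up to
an affine change of variables and a scalar factor, in one of the forms
\begin{equation}\label{eq:quadrics}
x_1+q(x_2,\ldots,x_n),\qquad x_1^2+\cdots+x_r^2,\qquad x_1^2+\cdots+x_r^2-1,
\end{equation}
where $r\ge1$.

\begin{lemma}\label{lem:quadratic}
A nonconstant polynomial of degree at most two whose zero scheme is smooth
and acyclic is a coordinate.
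\end{lemma}
\begin{proof}
The first form in \eqref{eq:quadrics} is a coordinate. The zero scheme of the
second is singular at the origin, and that of the third has the homotopy type
of the sphere $S^{r-1}$.
\end{proof}

\section{A cubic counterexample}\label{sec:counterexample}
In the eight variables $h,u,v,w,t,z,r,s$, consider the quadrics
\begin{equation}\label{eq:g}
\begin{aligned}
g_1&=t-hw+u^2,& g_2&=z-2hv+2ut-3st,\\
g_3&=r-2tw+2uv+3sv,& g_4&=2s-tr-vz.
\end{aligned}
\end{equation}
With four further variables $a_1,\ldots,a_4$, define the cubic
\begin{equation}\label{eq:P}
P=h+zs^2-3st^2+a_1g_1+a_2g_2+a_3g_3+a_4g_4.
\end{equation}

\begin{theorem}\label{thm:cubic}
Let $n\ge68$, and let $A=\C^{[n]}$ have these twelve symbols among its
variables. Then $P$ has a critical point, and
\[
A[P^{-1}]\cong\C[P,P^{-1}]^{[n-1]}
\]
as an algebra over $\C[P,P^{-1}]$.
\end{theorem}

In this section $\Lambda=\C[c,c^{-1}]$, where $c$ is an indeterminate. For a
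nonconstant $f\in\C[x_1,\ldots,x_n]$ we use the identification
\begin{equation}\label{eq:localization}
\Lambda[x_1,\ldots,x_n]/(f-c)=\C[x_1,\ldots,x_n][f^{-1}].
\end{equation}

\subsection{A polynomial in four variables}
The polynomial $\rho$ below comes from the construction in~\cite{OA1}. We
write it in coordinates in which each auxiliary polynomial is quadratic in
the preceding ones. In $\C[h,u,v,w]$ set
\begin{equation}\label{eq:auxiliary}
T=hw-u^2,\qquad Z=hv-uT,\qquad R=Tw-uv,\qquad S=TR+vZ.
\end{equation}
Substitution gives $hR+uZ=T^2$. It follows that
\begin{equation}\label{eq:cusp}
hS=T(T^2-uZ)+(Z+uT)Z=Z^2+T^3.
\end{equation}
Put $\beta=2S^2$ and $\gamma=3S^3-3ST$, and define
\[
\rho=h+\beta Z+\gamma T,\qquad \xi=Z+S^3,\qquad \eta=T-S^2,\qquad
\omega=u-\beta R+\gamma v.
\]

\begin{lemma}\label{lem:seed}
The polynomial $\rho$ has a critical point, and $\C[h,u,v,w][\rho^{-1}]$ is
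the polynomial ring in $\xi,\eta,\omega$ over $\C[\rho,\rho^{-1}]$.
\end{lemma}
\begin{proof}
The terms $S^6$ cancel in $\xi^2+\eta^3$, so \eqref{eq:cusp} gives
\begin{equation}\label{eq:shifted}
\xi^2+\eta^3=hS+2ZS^3-3T^2S^2+3TS^4=S\rho.
\end{equation}
At $(h,u,v,w)=(2,0,-\tfrac12,\tfrac12)$ we have
$(T,Z,R,S)=(1,-1,\tfrac12,1)$, and hence $\xi=\eta=0$. Since $S\ne0$ there,
\eqref{eq:shifted} shows that $\rho$ and $\dd\rho$ vanish at this point.

Let $B=\C[\rho,\rho^{-1},\xi,\eta,\omega]$. By \eqref{eq:shifted}, $S\in B$.
The definitions then place $Z,T,\beta,\gamma,h$ in $B$. From
$hR+uZ=T^2$, $hv-uT=Z$, and $TR+vZ=S$ we obtain
\[
\rho u=h\omega+\beta T^2-\gamma Z,\qquad
\rho v=T\omega+Z+\beta S,\qquad
\rho R=-Z\omega+T^2+\gamma S.
\]
Thus $u,v,R\in B$. So are $hw=T+u^2$ and $Tw=R+uv$, and therefore also
$Z^2w=(hS-T^3)w$. Each term of $(h+\beta Z+\gamma T)^2$ is divisible in $B$
by $h$, $T$, or $Z^2$. Hence $\rho^2w\in B$, and $w\in B$. This proves
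$B=\C[h,u,v,w][\rho^{-1}]$. That ring has transcendence degree four, so
$\rho,\xi,\eta,\omega$ are algebraically independent.
\end{proof}

\subsection{Suspensions and extended Rees algebras}
Let $x=(x_1,\ldots,x_n)$ and $y=(y_1,\ldots,y_k)$. We call a nonzero
$F\in\Lambda[x]$ \emph{$k$-rectifiable} if $\Lambda[x,y]$ has a coordinate
system $(p_1,\ldots,p_{n-1},J_0,\ldots,J_k)$ such that
\[
(F,y_1,\ldots,y_k)=(J_0,\ldots,J_k)
\]
as ideals. The first lemma is the usual graph construction.

\begin{lemma}\label{lem:graph}
Let $\mathfrak a$ be an ideal of a polynomial ring $\Lambda[p,x']$, where $p$
and $x'$ are lists of variables. Suppose that the quotient is the polynomial
ring on the classes of $p$ and of $e$ further elements
$\varphi=(\varphi_1,\ldots,\varphi_e)$. If $y'$ is a list of $e$ new
variables, then $(\mathfrak a,y')$ is generated by part of a coordinate system
of $\Lambda[p,x',y']$.
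\end{lemma}
\begin{proof}
Choose polynomials $\psi$ with $x'\equiv\psi(p,\varphi)$ modulo
$\mathfrak a$. Put $q=y'+\varphi$ and $J=x'-\psi(p,q)$. Then $(p,q,J)$ is a
coordinate system, and the entries of $J$ lie in $(\mathfrak a,y')$. The
induced map
\[
\Lambda[p,q]=\Lambda[p,x',y']/(J)\longrightarrow\Lambda[p,x']/\mathfrak a
\]
sends $q$ to $\varphi$ and is an isomorphism. Hence $(J)=(\mathfrak a,y')$.
\end{proof}

The next statement applies Asanuma's Rees algebra argument~\cite{Asanuma} in
a form that can be iterated.

\begin{proposition}\label{prop:suspension}
Let $F\in\Lambda[x_1,\ldots,x_n]$ be $k$-rectifiable. Regard
$F_1=F+\lambda\mu$ as an element of
\[
A_1=\Lambda[x,\lambda,\mu,Y_1,\ldots,Y_k]=\Lambda^{[n+k+2]}.
\]
Then $A_1/(F_1)\cong\Lambda^{[n+k+1]}$, and $F_1$ is $(2k+1)$-rectifiable.
\end{proposition}
\begin{proof}
Take $p,J$ as in the definition, and let $I=(F,y)=(J)$. Consider
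\[
\mathcal R=\Lambda[x,y][\mu,\mu^{-1}I]\subset\Lambda[x,y,\mu,\mu^{-1}].
\]
The two generating sets of $I$ give two descriptions,
\[
\mathcal R=\Lambda[p,\mu,J/\mu]=\Lambda[x,\mu,F/\mu,y/\mu].
\]
The first shows that $\mathcal R\cong\Lambda^{[n+k+1]}$. By the second, the
assignments $\lambda\mapsto-F/\mu$ and $Y\mapsto y/\mu$ define a surjection
$A_1/(F_1)\to\mathcal R$. It becomes an isomorphism when $\mu$ is inverted.
The polynomial $F_1$ has degree one in $\lambda$ with coprime coefficients,
so $A_1/(F_1)$ is a domain, in which $\mu\ne0$. The surjection is therefore
injective.

For the last assertion, let $\mathfrak a=(F_1,y-\mu Y)\subset A_1[y]$. The
quotient is again $\mathcal R$, with $y$ mapping to $y$. It is the polynomial
ring on $p,\mu$ and the $k+1$ elements $J/\mu$. Moreover, $p,\mu$ belong to
the coordinate system $(p,\mu,J,\lambda,Y)$ of $A_1[y]$. By
Lemma~\ref{lem:graph}, the ideal $(F_1,y-\mu Y,y')$ is generated by part of a
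coordinate system, where $y'$ consists of $k+1$ new variables. The $2k+1$
entries of $(y-\mu Y,y')$ are a system of variables over $A_1$, which proves
the assertion.
\end{proof}

\subsection{Reduction to degree three}
We now identify $P$ with a fourfold suspension of $\rho$.

\begin{lemma}\label{lem:reduction}
The polynomial ring in the twelve variables of \eqref{eq:P} has a coordinate
system $(h,u,v,w,\lambda_1,\mu_1,\ldots,\lambda_4,\mu_4)$ in which
\[
P=\rho(h,u,v,w)+\lambda_1\mu_1+\cdots+\lambda_4\mu_4.
\]
\end{lemma}
\begin{proof}
Replace $z,r$ by the coordinates $z_0=(z-3st)/2$ and $r_0=(r+3sv)/2$. Then
$tr+vz=2(tr_0+vz_0)$, and \eqref{eq:g} becomes
\[
\begin{aligned}
g_1&=t-(hw-u^2),& \tfrac12g_2&=z_0-(hv-ut),\\
\tfrac12g_3&=r_0-(tw-uv),& \tfrac12g_4&=s-(tr_0+vz_0).
\end{aligned}
\]
This system is triangular in $t,z_0,r_0,s$. Hence
$(h,u,v,w,g_1,\ldots,g_4)$ is a coordinate system of the ring in the first
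eight variables. Modulo the $g_i$, the elements $t,z_0,r_0,s$ equal $T,Z,R,S$
by \eqref{eq:auxiliary}. Consequently
\[
h+zs^2-3st^2=h+2z_0s^2+3ts^3-3st^2=\rho+\sum_{i=1}^4b_ig_i,
\]
where the $b_i$ involve only the first eight variables. Take $\mu_i=g_i$ and
$\lambda_i=a_i+b_i$.
\end{proof}

\subsection{Proof of the counterexample}
\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Use the coordinates of Lemma~\ref{lem:reduction}. A critical point of $\rho$,
together with $\lambda_i=\mu_i=0$, is a critical point of $P$. In the original
variables it is
\[
(h,u,v,w,t,z,r,s)=(2,0,-\tfrac12,\tfrac12,1,1,\tfrac52,1),\qquad
(a_1,\ldots,a_4)=(1,-\tfrac12,-1,-1),
\]
as can also be checked from \eqref{eq:P}.

By Lemma~\ref{lem:seed} and \eqref{eq:localization}, the quotient of
$\Lambda[h,u,v,w]$ by $\rho-c$ is $\Lambda^{[3]}$. Lemma~\ref{lem:graph},
with an empty list $p$, shows that $\rho-c$ is $3$-rectifiable. Apply
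Proposition~\ref{prop:suspension} four times. The pair $(n,k)$ takes the
values
\[
(4,3),\quad(9,7),\quad(18,15),\quad(35,31),\quad(68,63).
\]
The last polynomial obtained is $\rho-c+\sum_i\lambda_i\mu_i=P-c$. Therefore
\[
\Lambda^{[68]}/(P-c)\cong\Lambda^{[67]}
\]
as $\Lambda$-algebras. Equation~\eqref{eq:localization} gives the theorem for
$n=68$, and adjoining variables gives it for larger $n$.
\end{proof}

The commuting derivations conjecture~\cite{Maubach} predicts that the common
kernel of $n-1$ commuting locally nilpotent derivations of $A=\C^{[n]}$,
linearly independent over $A$, is generated by a coordinate.

\begin{corollary}
For $n\ge68$, the commuting derivations conjecture has a counterexample in
which the common kernel is generated by a cubic.
\end{corollary}
\begin{proof}
Let $\partial_1,\ldots,\partial_{n-1}$ be the partial derivatives of
$A[P^{-1}]$ over $\C[P,P^{-1}]$. For large $N$, the derivations
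$P^N\partial_i$ preserve $A$. They commute, are locally nilpotent, and are
linearly independent. Their common kernel is $A\cap\C[P,P^{-1}]=\C[P]$. Every
generator of this ring is affine in $P$ and so has a critical point.
\end{proof}

\section{Acyclic cubic threefolds}\label{sec:threefolds}
The positive result in four variables follows from a classification under a
purely topological hypothesis.

\begin{theorem}\label{thm:threefolds}
Let $f\in\C[x,y,z,t]$ be nonconstant of degree at most three, and suppose that
its zero scheme $X$ is smooth and acyclic. Then either $f$ is a coordinate,
or an affine change of variables gives
\begin{equation}\label{eq:KR}
f=x^2y+z^2+t^3+x\,g(z,t),\qquad \deg g\le2,\quad g(0,0)\ne0.
\end{equation}
In the second case $X$ is not isomorphic to $\A^3$.
\end{theorem}

We say that the threefolds \eqref{eq:KR} are of \emph{Koras--Russell type}.
Since $X$ is smooth and connected, $f$ is irreducible.

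\subsection{A singular point at infinity}
\begin{lemma}\label{lem:linear}
Under the hypotheses of Theorem~\ref{thm:threefolds}, either $f$ is a
coordinate, or a linear change of variables gives
\[
f=a(x,z,t)\,y+b(x,z,t),\qquad 1\le\deg a\le2,\quad\deg b\le3.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:quadratic} we may assume that $\deg f=3$. Choose linear
coordinates in which $f$ involves the least possible number $k$ of variables.
Its zero scheme $X_0\subset\A^k$ is smooth and acyclic. This excludes $k=1$,
and for $k=2$ the polynomial $f$ is a coordinate by~\ref{fact:AMS}. Let
$k\in\{3,4\}$, let $V\subset\PP^k$ be the closure of $X_0$, and let $W$ be its
section at infinity. We show that $V$ is singular, using rational
coefficients. Since $H_c^{k-1}(X_0)=0$, the restriction
\[
H^{k-1}(V)\longrightarrow H^{k-1}(W)
\]
is injective.

Suppose that $V$ is smooth. If $k=3$, then $b_2(V)=7$, whereas the plane cubic
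$W$ has at most three components. This is impossible. If $k=4$, then
$b_3(V)=10$. The surface $W$ has only finitely many singular points. Indeed,
on a curve of such points the remaining partial derivative of the equation of
$V$ would have a zero, and $V$ would be singular there. A general plane
section $\Gamma$ of $W$ is thus a smooth cubic in the smooth locus of $W$. As
$W\setminus\Gamma$ is an affine surface, the map
\[
H^1(\Gamma)\cong H^3(W,W\setminus\Gamma)\longrightarrow H^3(W)
\]
is surjective. Hence $b_3(W)\le2$, again a contradiction.

A singular point of $V$ must lie at infinity. Take it as the direction of the
$y$-axis. Then $f$ has degree at most one in $y$, and exactly one by the
minimality of $k$. If the coefficient of $y$ is constant, $f$ is a coordinate.
\end{proof}

\subsection{The divisor and the center}\label{sec:modification}
In this subsection $f=ay+b$, where $a,b\in\C[x,z,t]$ have arbitrary degrees,
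$a$ is nonconstant, and the zero scheme $X$ of $f$ is smooth and acyclic.
Define the reduced varieties
\[
D=\{a=0\}\subset\A^3,\qquad C=\{a=b=0\},\qquad E=C\times\A^1\subset X.
\]
Since $a$ and $b$ are coprime, $C$ is a curve or is empty. Projection to
$\A^3$ identifies $X\setminus E$ with $U=\A^3\setminus D$.

\begin{lemma}\label{lem:center}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The scheme $a=b=0$ is smooth at each of its points where $\dd a\ne0$.
\item We have $H_c^i(D)\cong H_c^{i-2}(C)$ for all $i$. In particular, $D$
and $C$ have the same number of components and the same Euler characteristic.
\item Let $e_i$ be the distinct irreducible factors of $a$, and $E_j$ the
components of $E$. The matrix $(\ord_{E_j}e_i)$ is invertible over $\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over a point of $C$ we have $\dd f=y\,\dd a+\dd b$. If $\dd a\ne0$ and $\dd b$
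were a multiple of $\dd a$, this would vanish for some $y$. This proves (i).

Both $X$ and $\A^3$ have $H_c^j=0$ for $j\le5$. The exact sequences with
compact supports give
\[
H_c^i(D)\cong H_c^{i+1}(U)\cong H_c^i(E)\cong H_c^{i-2}(C)\qquad(i\le4).
\]
For $i>4$ both groups in (ii) vanish.

By acyclicity and \eqref{eq:duality}, $H_1(U)$ is freely generated by the
meridians of the components of $D$. For the same reason it is freely
generated by the meridians of the $E_j$. The winding number of $e_i$ along
the meridian of $E_j$ is $\ord_{E_j}e_i$. The matrix in (iii) therefore
relates two bases.
\end{proof}

When the divisor is $\C^*\times\A^1$, we also need the map induced on
homology by the inclusion of the center.

\begin{lemma}\label{lem:section}
Let $Y\subset\A^3$ be Zariski open, and let $X_Y$ be its preimage in $X$.
Assume that $H_2(X_Y)=H_3(Y)=0$, that $\dd a\ne0$ along $D\cap Y$, and that
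$(x,t)$ identifies $D\cap Y$ with $\C^*\times\A^1$. If $C\cap Y$ is
irreducible of Euler characteristic zero, then
\[
b|_{D\cap Y}=\kappa x^j\bigl(t-\varphi(x)\bigr),\qquad
\kappa\in\C^*,\quad j\in\Z,\quad\varphi\in\C[x,x^{-1}].
\]
\end{lemma}
\begin{proof}
Put $U_Y=U\cap Y$. In the sequence of maps
\[
H_3(X_Y,U_Y)\longrightarrow H_3(Y,U_Y)\longrightarrow H_2(U_Y),
\]
the composite is surjective and the second map is injective. The first map is
therefore surjective. By Lemma~\ref{lem:center}(i), the function $a$ is a
submersion along both $E\cap X_Y$ and $D\cap Y$, so the two Thom isomorphisms
are compatible with the projection. It follows that
$H_1(C\cap Y)\to H_1(D\cap Y)$ is surjective.

The smooth curve $C\cap Y$ is isomorphic to $\C^*$, and we have just shown
that the unit $x$ has degree $\pm1$ on it. Hence it is the graph of a Laurent
polynomial $t=\varphi(x)$. By Lemma~\ref{lem:center}(i), $b$ generates the
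ideal of this graph in $\C[x,x^{-1},t]$.
\end{proof}

\begin{proposition}\label{prop:hyperbola}
If $a=xz-1$, then $f$ is a coordinate.
\end{proposition}
\begin{proof}
Here $D\cong\C^*\times\A^1$. By Lemma~\ref{lem:center}(ii), $C$ is irreducible
and $\chi(C)=0$. Lemma~\ref{lem:section}, with $Y=\A^3$, gives
\[
f=(xz-1)\bigl(y+b_1(x,z,t)\bigr)+mt+b_2(x,z),
\]
where $m$ is a nonzero scalar times a power of $x$ or of $z$. The row
$(xz-1,m)$ is unimodular over $\C[x,z]$, so it is the first row of a matrix
of determinant one. Apply this matrix to the coordinates $(y+b_1,t)$ and add
$b_2$ to the first entry.
\end{proof}

\subsection{Parallel planes}
We next treat the coefficients $a=x$, $x(x-1)$, and $x^2$. The following
lifting lemma is of a standard kind; compare~\cite{KVZ}.

\begin{lemma}\label{lem:lifting}
Let $a\in\{x,x(x-1),x^2\}$ and $b\in\C[x,z,t]$. If $b(\alpha,z,t)$ is a
coordinate of $\C[z,t]$ for every root $\alpha$ of $a$, then $ay+b$ is a
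coordinate.
\end{lemma}
\begin{proof}
For each root $\alpha$, choose a plane automorphism with Jacobian one that
carries $b(\alpha,z,t)$ to $z$, and factor it as in~\ref{fact:Jung}. Multiply
the polynomial $p$ in every factor by a polynomial in $x$ that equals one at
$\alpha$ and zero at any other root of $a$. After the resulting
$\C[x]$-automorphisms, $b(\alpha,z,t)=z$ for all roots $\alpha$. If $a$ is
squarefree, this means that $b\equiv z$ modulo $a$.

If $a=x^2$, write $b\equiv z+x\,\partial_tH$ modulo $x^2$, with
$H\in\C[z,t]$. Express $H$ as a sum of polynomials $H_j$, each a polynomial in
one linear form. The derivations
\[
\delta_j=(\partial_tH_j)\partial_z-(\partial_zH_j)\partial_t
\]
are locally nilpotent. The product of the automorphisms $\exp(-x\delta_j)$ is
the identity modulo $x$ and sends $z$ to $z-x\,\partial_tH$ modulo $x^2$. We
may therefore assume $b\equiv z$ modulo $a$ in this case too.

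Now $ay+b=z+a(x)(y+b_1)$ with $b_1\in\C[x,z,t]$, which is a coordinate.
\end{proof}

\begin{proposition}\label{prop:parallel}
Let $f=ay+b$ be as in Section~\ref{sec:modification}. If $a=x$ or $a=x(x-1)$,
then $f$ is a coordinate. If $a=x^2$ and $\deg b\le3$, then $f$ is a
coordinate or is affinely equivalent to \eqref{eq:KR}.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:center}(iii), each plane $x=\alpha$ of $D$ contains exactly
one component $C_\alpha$ of $C$, and $x-\alpha$ vanishes simply along
$C_\alpha\times\A^1$. The subscheme $x=\alpha$ of $X$ is defined by
$b(\alpha,z,t)$, so this polynomial is irreducible.
Lemma~\ref{lem:center}(ii) then forces $\chi(C_\alpha)=1$ for each $\alpha$.
If the curves $C_\alpha$ are smooth, they are affine lines, and
\ref{fact:AMS} and Lemma~\ref{lem:lifting} show that $f$ is a coordinate. By
Lemma~\ref{lem:center}(i), this covers the two squarefree coefficients.

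It remains to consider $a=x^2$ with $C$ singular. The projective closure of
$C$ is then an irreducible cubic with a node or a cusp, and its Euler
characteristic is one or two, respectively. Since $\chi(C)=1$, the singular
point is a cusp and there is exactly one point at infinity. That point is
smooth, so the line at infinity is the inflectional tangent. An affine change
of $z,t$ gives $b(0,z,t)=z^2+t^3$. An affine change of $y$ absorbs the terms
of $b$ divisible by $x^2$. This yields \eqref{eq:KR}, where $g(0,0)\ne0$
because $X$ is smooth at the origin.
\end{proof}

\subsection{Two intersecting planes}
\begin{proposition}\label{prop:crossing}
Let $f=ay+b$ be as in Section~\ref{sec:modification}. If $a=xz$, then $f$ is a
coordinate.
\end{proposition}
\begin{proof}
Let $\ell$ be the line $x=z=0$ in $\A^3$, and put $b_0(t)=b(0,0,t)$. After
absorbing into $y$ the terms of $b$ divisible by $xz$, we have
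\begin{equation}\label{eq:split}
f=xzy+b(x,0,t)+b(0,z,t)-b_0(t).
\end{equation}
By Lemma~\ref{lem:center}(ii), $C$ has two components and $\chi(C)=1$.

\subsubsection*{The case $b_0=0$}
Write $f=xzy+x\,p(x,t)+z\,q(z,t)$. Both $p$ and $q$ are nonzero, since $f$ isirreducible. One component of $C$ is $\ell$. By symmetry we may assume that
the other lies in the plane $x=0$. Then $p$ has no zero with $x\ne0$, so
$p=\kappa x^j$ with $\kappa\in\C^*$.

If $j=0$, then $f=(zy+\kappa)x+z\,q(z,t)$. After renaming and rescaling the
variables, Proposition~\ref{prop:hyperbola} applies.

If $j\ge1$, then $\dd f=q(0,t)\,\dd z$ along $\ell\times\A^1$, so $q(0,t)$ has
no zero. The relation $z(q+xy)=-\kappa x^{j+1}$ on $X$ shows that $z$ has
order at least two along $\ell\times\A^1$. It has order zero along the other
component of $E$. This contradicts Lemma~\ref{lem:center}(iii).

\subsubsection*{The case $b_0\ne0$}
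Now $\ell$ is not a component of $C$. By Lemma~\ref{lem:center}(iii), the
polynomials $b(0,z,t)$ and $b(x,0,t)$ are irreducible. They define the
components $C_1\subset\{x=0\}$ and $C_2\subset\{z=0\}$, which are smooth away
from $\ell$. If $\nu$ is the number of distinct roots of $b_0$, then
\begin{equation}\label{eq:euler}
\chi(C_1)+\chi(C_2)=1+\nu.
\end{equation}

Suppose that $\nu=0$. Both curves are smooth, and by symmetry $\chi(C_1)=1$.
The function $z$ has no zero on $C_1\cong\A^1$ and is therefore constant on
it. Thus $b(0,z,t)=\kappa z+b_0$ with $\kappa\ne0$. By \eqref{eq:split},
\[
f=(xy+\kappa)z+b(x,0,t),
\]
and Proposition~\ref{prop:hyperbola} applies once more.

Otherwise \eqref{eq:euler} gives $\nu=1$ and $\chi(C_1)=\chi(C_2)=1$. Take
$Y=\{x\ne0\}$, so that $H_3(Y)=0$. The complement of $X_Y$ in $X$ is
$C_1\times\A^1$, and \eqref{eq:duality} gives
\[
H_3(X,X_Y)\cong H_c^3(C_1\times\A^1)\cong H_c^1(C_1)=0.
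\]
Hence $H_2(X_Y)$ injects into $H_2(X)=0$. The curve $C\cap Y$ is $C_2$ with
one point removed, so its Euler characteristic is zero. By
Lemma~\ref{lem:section}, $b(x,0,t)$ has degree one in $t$, with leading
coefficient $\kappa x^j$. Since $b_0$ is nonconstant, $j=0$. The same argument
applies to $b(0,z,t)$. Equation~\eqref{eq:split} now reads
$f=\kappa t+xzy+\psi(x,z)$, and $f$ is a coordinate.
\end{proof}

\subsection{Proof of the classification}
\begin{proof}[Proof of Theorem~\ref{thm:threefolds}]
By Lemma~\ref{lem:linear} we may write $f=ay+b$ with $1\le\deg a\le2$. After
an affine change of $x,z,t$ and a rescaling of $y$, the forms
\eqref{eq:quadrics} leave seven possibilities for $a$:
\[
x+q(z,t),\quad x^2,\quad x(x-1),\quad xz,\quad xz-1,\quad xz-t^2,\quad
xz-t^2-1.
\]
In the first case a triangular automorphism makes $a=x$. The first three
cases are thus covered by Proposition~\ref{prop:parallel}. The next two are
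Propositions~\ref{prop:crossing} and~\ref{prop:hyperbola}.

The last two cases contradict Lemma~\ref{lem:center}(ii). If $a=xz-t^2$, then
$D=\C^2/\{\pm1\}$ is the open cone over $\mathbb{RP}^3$. Hence
$H_c^3(D)\cong H^2(\mathbb{RP}^3)=\Z/2\Z$, whereas $H_c^1(C)$ is free. If
$a=xz-t^2-1$, then $D$ is smooth and homotopy equivalent to $S^2$. Hence
$H_c^2(D)\cong\Z$, whereas $H_c^0(C)=0$.

Finally, let $f$ have the form \eqref{eq:KR}. The nonzero fibers of
$x\colon X\to\A^1$ are affine planes, with coordinates $z,t$. The zero fiber
is the product of $\A^1$ with a cuspidal cubic. If $X$ were isomorphic to
$\A^3$, then $x$ would be a coordinate by~\ref{fact:Kaliman}, and its zero
fiber could not be singular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:combined}]
Part (i) follows from Theorem~\ref{thm:cubic}, since a polynomial with a
critical point is not a coordinate. Part (ii) follows from
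Lemma~\ref{lem:quadratic} and Theorem~\ref{thm:threefolds}. The cubic $P-1$ is
a counterexample to both forms of the conjecture. If the generic fiber of a
polynomial $f$ is an affine space over $\C(f)$, then $f=c$ is an affine space
for general $c\in\C$. Lemma~\ref{lem:quadratic} therefore excludes
counterexamples of degree at most two to either form.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Theorem~\ref{thm:combined} determines the least degree of a counterexample
when the dimension is unrestricted. It does not determine the least degree in
each fixed dimension. Two questions are left by our arguments.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textbf{Cubics in five variables.} Does the conjecture hold for cubics
in $\A^5$? The results above do not decide the range $5\le n\le67$. A positive
answer for $n=5$ would imply that the cylinder over the Russell cubic is not
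isomorphic to $\A^4$, because the nonzero fibers of the polynomial in
\eqref{eq:russell} have Euler characteristic $-1$. See~\cite{Poloni} for
recent work on this cylinder.
\item \textbf{Quartics in four variables.} Is every quartic in four variables
with zero scheme $\A^3$ a coordinate? By Theorem~\ref{thm:combined}(ii) and
the example of~\cite{OA2}, the least degree of a counterexample in $\A^4$ is
four or five.
\end{enumerate}

\end{document}
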